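\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\Co}{\mathit{Co}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\then}{\mathbin{\triangleright}}

\title{A Short Analysis of Unambiguous B\"uchi Automata\\ Using Maximal Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiefer and Widdershoven showed that a Markov chain with states~$S$ and edges~$E$ can be model checked against an unambiguous B\"uchi automaton with states~$Q$ and transitions~$\delta$ in time $O(|Q|^\kappa|S|^\kappa+|Q|^3|E|+|\delta|^2|E|)$, where $\kappa$ is an exponent for matrix multiplication.
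We give a short, self-contained proof.
The one quantity that the obvious linear equations leave undetermined is the maximal weight of a reachable set of states, and a single word attaining this maximum shows how to compute it.
This replaces the theory of recurrent components, normalisers and pseudo-cuts.
With a known way of searching product automata, the term $|\delta|^2|E|$ disappears as well.
\end{abstract}

\section{Introduction}

How likely is a B\"uchi automaton to accept a random infinite word?
If the word is generated by a Markov chain, the problem is PSPACE-complete~\cite{CY95}.
Baier et al.~\cite{BKKMW} showed that it can be solved in polynomial time when the automaton is unambiguous, and Kiefer and Widdershoven~\cite{KW19} found a faster algorithm.
The difficulty is that the natural equations for the acceptance probabilities are homogeneous.

\begin{example}\label{ex:one}
We borrow the running example of~\cite{KW19}.
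Its states are $q_0,\dots,q_3$, and $q_0$ is initial and accepting.
The letter~$a$ swaps $q_0$ with~$q_1$ and $q_2$ with~$q_3$.
The $b$-transitions are given by $\delta(q_1,b)=\{q_1,q_3\}$ and $\delta(q_2,b)=\{q_0,q_2\}$.
Draw letters independently and uniformly, and let $\vec z$ list the acceptance probabilities of the four states.
Conditioning on the first letter shows that $\vec z=\lambda\vec y$ for $\vec y=(1,2,2,1)^\top$, but says nothing about~$\lambda$.
\end{example}

Our proof starts from a formula for this factor.
Regard $\vec y$ as assigning weights to states, and let $c$ be the largest total weight of a set $\delta(q,w)$, where $q$ is fixed and $w$ ranges over finite words.
Then
\[
 \lambda=1/c\,.
\]
The inequality $\lambda c\le1$ says that a conditional probability is at most~$1$.
For the converse, $\vec y$ defines a random run that is almost surely accepting, and we compare the distribution of its word with the given one.

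There may be exponentially many sets $\delta(q,w)$.
To find~$c$, we record for each word~$w$ its \emph{profile}, the vector of the weights of $\delta(p,w)$ for all states~$p$.
The affine hull of the profiles is easy to compute.
We show that $c$ is the $q$-entry of any point of this hull that vanishes on the other states that can be reached from~$q$ simultaneously with~$q$.

\begin{example}
In Example~\ref{ex:one} the nonempty sets $\delta(q_0,w)$ are $\{q_0\}$, $\{q_1\}$, $\{q_1,q_3\}$ and $\{q_0,q_2\}$.
So $c=3$ and $\vec z=\frac13\vec y$.
The profiles span the line $\{(x,3-x,3-x,x)^\top\mid x\in\Real\}$.
The only other state reached together with~$q_0$ is~$q_2$, and the point of the line that vanishes at~$q_2$ has $q_0$-entry~$3$.
\end{example}

The proof in~\cite{KW19} has two layers.
From~\cite{BKKMW} it imports a spectral classification of the components of a product graph, the theorem that so-called cuts exist and yield normalising equations, a procedure for enlarging a set to a cut, and the unique solvability of the resulting system.
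On top of this it develops pseudo-cuts, which are vectors that can stand in for cuts.
We use neither layer.
The formula $\lambda=1/c$ gives positivity and normalisation at once, and the rule for computing~$c$ follows from maximality in a few lines.
We also need no Perron--Frobenius theorem and no removal of diamonds from the automaton.

Several ingredients are inherited.
The product graph and its linear equations are from~\cite{BKKMW}, and our sets of maximal weight play the role of cuts.
Combining co-reachability with an invariant affine space is the idea of~\cite{KW19}, which builds on Protasov and Voynov~\cite{PV17}; our Lemma~\ref{lem:affine} is a dual counterpart of their statements about pseudo-cuts.
The hull is computed by Tzeng's method~\cite{Tzeng92}.
Arguments by maximal eigenvector weight go back to Friedman's work on road colouring~\cite{Friedman90}, and Kiefer and Ryzhikov~\cite{KR26} developed them for computing the rank of an unambiguous automaton.
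The random run is a Doob transform, which Carton~\cite{Carton20} has also associated with unambiguous automata.
Finally, we search pairs of runs by moving one run at a time, as in the product of Chistikov and Rino~\cite{CR26}.
Our contribution is the direct argument that leads from unambiguousness to the algorithm.

Section~\ref{sub:system} isolates the unknown factor, Section~\ref{sub:weight} proves the formula for it, and Section~\ref{sub:compute} computes it.
Section~\ref{sec:discussion} contains some concluding remarks.

\section{Preliminaries}

\paragraph{Finite automata.}
Let $\cA=(Q,\Sigma,\delta,Q_0,F)$ be a B\"uchi automaton, with $\delta:Q\times\Sigma\to2^Q$.
A \emph{run} on $a_0a_1\cdots\in\Sigma^\omega$ is a sequence $q_0q_1\cdots$ with $q_0\in Q_0$ and $q_{i+1}\in\delta(q_i,a_i)$ for all~$i$.
It is \emph{accepting} if it visits~$F$ infinitely often.
The words with an accepting run form the Borel set $\cL(\cA)$.
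If no word has two accepting runs, $\cA$ is an \emph{unambiguous B\"uchi automaton} (UBA).
Replacing $Q_0$ by~$\{q\}$ gives the automaton~$\cA_q$.
We denote by $|\delta|$ the number of pairs of states joined by a transition.

\paragraph{Vectors and matrices.}
Inequalities between vectors, including strict ones, are meant in every entry.
Subscripts that are sets denote subvectors and submatrices, and we put $\vec y(T):=\sum_{e\in T}\vec y_e$.
The affine hull of a set~$R$ of vectors is $\aff R$.
A nonnegative square matrix is identified with the directed graph of its positive entries, and SCC stands for strongly connected component.
We use the following standard maximum principle.

\begin{lemma}\label{lem:max}
Let $N$ be nonnegative and strongly connected.
\begin{enumerate}
\item[(a)] If $\vec u\ge\vec0$ and $N\vec u\le\vec u$, then $\vec u=\vec0$ or $\vec u>\vec0$.
\item[(b)] If $\vec y>\vec0$ and $N\vec y\le\vec y$, then every solution of $N\vec v=\vec v$ is a multiple of~$\vec y$.
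\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\vec u$ vanishes at a vertex, it vanishes at all successors of that vertex.
(b) Replacing $\vec v$ by $-\vec v$ if necessary, assume $\alpha:=\max_e\vec v_e/\vec y_e\ge0$.
Then $\alpha\vec y-\vec v$ satisfies the hypothesis of~(a) and has a zero entry.
\end{proof}

\paragraph{Markov chains.}
A Markov chain $\cM=(S,M)$ consists of a finite set~$S$ and a stochastic matrix $M\in[0,1]^{S\times S}$, whose edge set we call~$E$.
Starting it in a state~$s$ or in a distribution~$\iota$ gives the measure $\Prob_s$ or $\Prob_\iota$ on~$S^\omega$.
Let $W_s$ be the set of words $w\in S^*$ for which $sw$ is a path in~$M$.
We need two textbook facts.
A strongly connected chain almost surely visits every state infinitely often.
An inequality between two finite measures on~$S^\omega$ that holds on all cylinders $wS^\omega$ holds on all Borel sets, because open sets are disjoint unions of cylinders and such measures are outer regular.

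\paragraph{Solving linear systems.}
The cost model is that of~\cite{KW19}.
Arithmetic operations, comparisons and tests ``$p\in\delta(q,a)$'' take constant time.
The exponent $\kappa\in[2,3]$ is such that $O(n^\kappa)$ time suffices to multiply $n\times n$ matrices, and to find a solution of a linear system with $O(n)$ equations and unknowns or report that there is none.
One may take $\kappa=2.4$.

\section{Algorithms}

We prove the main theorem of~\cite{KW19} in the following form.

\begin{theorem}\label{thm:main}
Let $\cM=(S,M)$ be a Markov chain with initial distribution~$\iota$, and let $\cA=(Q,S,\delta,Q_0,F)$ be a UBA.
Then $\Prob_\iota(\cL(\cA))$ is computable in time $O(|Q|^\kappa|S|^\kappa+|Q|^3|E|)$, and in particular in time $O(|Q|^\kappa|S|^\kappa+|Q|^3|E|+|\delta|^2|E|)$.
\end{theorem}

\subsection{Reducing the Linear System to One Unknown}\label{sub:system}

Form the graph on $Q\times S$ that has an edge of weight $M_{s,t}$ from $\langle q,s\rangle$ to $\langle p,t\rangle$ whenever $p\in\delta(q,s)$ and $(s,t)\in E$.
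Keep only the vertices reachable from $Q_0\times S$, and let $B$ be the matrix of the remaining weighted graph.
We say that a finite or infinite path $\langle q_0,s_0\rangle\langle q_1,s_1\rangle\cdots$ in~$B$ \emph{reads} the word $s_1s_2\cdots$.
Vertices in $F\times S$ are \emph{accepting}, and so are paths that visit them infinitely often.
Since every vertex is reachable, unambiguousness gives:
\begin{equation}\label{eq:U}
\text{distinct accepting paths from the same vertex read distinct words.}\tag{U}
\end{equation}
For a vertex $d=\langle q,s\rangle$ put $\vec z_d:=\Prob_s(\cL(\cA_q))$.
This is the probability that the word generated after~$s$ is read by an accepting path from~$d$.
The languages $\cL(\cA_q)$ with $q\in Q_0$ are disjoint, so
\begin{equation}\label{eq:answer}
\Prob_\iota(\cL(\cA))=\sum_{q\in Q_0}\sum_{s\in S}\iota(s)\,\vec z_{\langle q,s\rangle}\,.
\end{equation}
Let $w\in W_s$.
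Split an accepting path from~$d$ after $|w|$ steps.
By~\eqref{eq:U}, different initial parts give disjoint events, so the Markov property yields
\begin{equation}\label{eq:cond}
\Prob_s\bigl(\cL(\cA_q)\bigm|swS^\omega\bigr)=\sum_{\pi}\vec z_{\mathrm{last}(\pi)}\,,
\end{equation}
where $\pi$ ranges over the paths from~$d$ that read~$w$.
Averaging over the one-letter words~$w$ gives $\vec z=B\vec z$.

We compute $\vec z$ one SCC at a time, from the bottom up.
For an SCC~$D$ of~$B$, write $N:=B_{D,D}$ and $\vec h:=\sum_{e\notin D}B_{D,\{e\}}\,\vec z_e$.
Then $\vec h\ge\vec 0$ is known by the time we treat~$D$, and
\[
\vec z_D=N\vec z_D+\vec h\,.
\]
Call $D$ \emph{critical} if $\vec h=\vec0$, some vertex of~$D$ is accepting, and $N\vec y=\vec y$ for some $\vec y>\vec0$.

\begin{lemma}\label{lem:cases}
If $\vec h\ne\vec0$, then $I-N$ is invertible and $\vec z_D=(I-N)^{-1}\vec h$.
If $\vec h=\vec0$ and $D$ is not critical, then $\vec z_D=\vec0$.
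If $D$ is critical, then $\vec z_D=\lambda\vec y$ for some scalar~$\lambda$.
\end{lemma}
\begin{proof}
Let $\vec h\ne\vec0$.
Then $\vec z_D\ne\vec0$, so $\vec z_D>\vec0$ by Lemma~\ref{lem:max}(a).
By Lemma~\ref{lem:max}(b), every fixed vector of~$N$ is a multiple of~$\vec z_D$.
As $\vec z_D$ itself is not fixed, $I-N$ has trivial kernel.

Let $\vec h=\vec0$, so that $N\vec z_D=\vec z_D$.
If $N$ has no strictly positive fixed vector, then $\vec z_D=\vec0$ by Lemma~\ref{lem:max}(a).
If $D$ has no accepting vertex, then every accepting path from~$D$ leaves~$D$, and its first vertex~$e$ outside~$D$ has $\vec z_e=0$ because $\vec h=\vec0$.
There are countably many finite paths to such vertices, so again $\vec z_D=\vec0$.
The critical case is Lemma~\ref{lem:max}(b).
\end{proof}

\subsection{The Unknown as a Maximal Weight}\label{sub:weight}

Fix a critical SCC~$D$, a vector $\vec y>\vec0$ with $N\vec y=\vec y$, and a vertex $d=\langle q,s\rangle\in D$.
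For $e\in D$ and $w\in S^*$, let $e\then w$ be the set of endpoints of the paths from~$e$ that stay in~$D$ and read~$w$.
Define
\[
c:=\max_{w\in W_s}\vec y(d\then w)\ \ge\ \vec y_d\ >\ 0\,.
\]
The maximum exists because $D$ has finitely many subsets.

Since $N\ne0$, the SCC~$D$ has a cycle through an accepting vertex, so an accepting path starts at every vertex of~$D$.
Hence, by~\eqref{eq:U}, \emph{two paths in~$D$ that have the same endpoints and read the same word are equal}.
In particular, for all $e\in D$ and $u,w\in S^*$,
\begin{equation}\label{eq:split}
\vec y(e\then uw)=\sum_{f\in e\then u}\vec y(f\then w)\,.
\end{equation}

\begin{proposition}\label{prop:formula}
We have $\vec z_D=\vec y/c$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cases}, $\vec z_D=\lambda\vec y$.
For a word~$w$ attaining the maximum, \eqref{eq:cond} gives $\lambda c=\vec z(d\then w)\le1$.

For the converse, consider the Markov chain on~$D$ with transition probabilities $N_{e,f}\,\vec y_f/\vec y_e$.
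These sum to~$1$ over~$f$ because $N\vec y=\vec y$.
Start this chain in~$d$, and let $\nu$ be the distribution of its sequence of $S$-components.
The chain is strongly connected, so its trajectory is almost surely an accepting path.
Thus $\nu(\cL(\cA_q))=1$.

The probability of following a given path from~$d$ to~$f$ that reads $w\in W_s$ telescopes to $\Prob_s(swS^\omega)\,\vec y_f/\vec y_d$.
There is exactly one such path for each $f\in d\then w$, so
\[
\nu(swS^\omega)=\frac{\vec y(d\then w)}{\vec y_d}\,\Prob_s(swS^\omega)\le\frac{c}{\vec y_d}\,\Prob_s(swS^\omega)\,.
\]
All other cylinders given by nonempty words are $\nu$-null.
Hence $\nu\le(c/\vec y_d)\Prob_s$ on all Borel sets.
Evaluating at $\cL(\cA_q)$ gives $1\le c\,\vec z_d/\vec y_d=\lambda c$.
\end{proof}

\subsection{Calculating the Maximal Weight Using Linear Algebra}\label{sub:compute}

Write $D_t:=D\cap(Q\times\{t\})$ and $m_D:=\sum_{(r,t)\in E}|D_t|$.
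Every vertex of~$D$ has an incoming edge, so $|D|\le m_D$.

\begin{proposition}\label{prop:compute}
Given $D$ and~$\vec y$, the number~$c$ is computable in time $O(|Q|^2m_D)$.
\end{proposition}

For $w\in W_t$, the \emph{profile} $\vec v_t(w)\in\Real^{D_t}$ has entries $\vec v_t(w)_e:=\vec y(e\then w)$.
Put
\[
\cF_t:=\aff\{\vec v_t(w)\mid w\in W_t\}\,,\qquad
\Co(d):=\{e\in D_s\mid\{d,e\}\subseteq d\then u\text{ for some }u\in W_s\}\,.
\]

\begin{lemma}\label{lem:affine}
Some $\vec v\in\cF_s$ vanishes on $\Co(d)\setminus\{d\}$, and every such $\vec v$ has $\vec v_d=c$.
Moreover, $D_t\ne\emptyset$ for every state~$t$ reachable from~$s$.
\end{lemma}
\begin{proof}
Call $w\in W_s$ \emph{optimal} if $\vec y(d\then w)=c$, and fix an optimal~$w$.
Let $e\in\Co(d)\setminus\{d\}$, say $\{d,e\}\subseteq d\then u$.
By~\eqref{eq:split},
\[
c\ \ge\ \vec y(d\then uw)\ \ge\ \vec y(d\then w)+\vec y(e\then w)\ =\ c+\vec v_s(w)_e\,.
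\]
So the profile $\vec v_s(w)$ vanishes on $\Co(d)\setminus\{d\}$.

Let $r$ be the last state of~$sw$.
From $N\vec y=\vec y$ and~\eqref{eq:split} we get $c=\sum_tM_{r,t}\,\vec y(d\then wt)$.
This is an average of numbers that are at most~$c$, so $wt$ is optimal whenever $M_{r,t}>0$.
By induction, all extensions of~$w$ in~$W_s$ are optimal.
As $D$ is strongly connected, we may therefore extend~$w$ so that $C:=d\then w$ contains~$d$.
Then $d\in C\subseteq\Co(d)$, and for every $u\in W_s$,
\[
\sum_{e\in C}\vec v_s(u)_e=\vec y(d\then wu)=c\,.
\]
The equation $\vec v(C)=c$ passes to affine combinations, so it holds for all $\vec v\in\cF_s$.
If $\vec v$ vanishes on $\Co(d)\setminus\{d\}$, it says that $\vec v_d=c$.
The last claim holds because $d\then wu\ne\emptyset$ for all $u\in W_s$.
\end{proof}

The word~$w$ and the set~$C$ occur only in this proof.
The algorithm needs just $\cF_s$ and $\Co(d)$.

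\begin{proof}[Proof of Proposition~\ref{prop:compute}]
Let $S_D:=\{t\in S\mid D_t\ne\emptyset\}$.
All states in~$S_D$ are reachable from~$s$, so by Lemma~\ref{lem:affine} no edge of~$M$ leaves~$S_D$.

\emph{Computing $\cF_s$.}
For $r,t\in S_D$ with $(r,t)\in E$, let $\Delta_{r,t}\in\{0,1\}^{D_r\times D_t}$ be the adjacency matrix of the edges from~$D_r$ to~$D_t$.
By~\eqref{eq:split}, the profiles are generated by the rules
\[
\vec v_t(\varepsilon)=\vec y_{D_t}\,,\qquad\vec v_r(tw)=\Delta_{r,t}\,\vec v_t(w)\,.
\]
Start with empty sets~$R_t$ and a worklist holding $(t,\vec y_{D_t})$ for all $t\in S_D$.
While the worklist is nonempty, remove a pair $(t,\vec v)$ from it, in any order.
If $\vec v\notin\aff R_t$, add $\vec v$ to~$R_t$ and put $(r,\Delta_{r,t}\vec v)$ on the worklist for every $r\in S_D$ with $(r,t)\in E$.

The set~$R_t$ consists of affinely independent profiles, so it grows at most $|D_t|+1\le2|D_t|$ times.
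Hence $O(m_D)$ pairs are processed.
Each costs $O(|Q|^2)$, if we maintain an echelon form of the vectors in~$R_t$ extended by an entry~$1$.
On termination, $\vec y_{D_t}\in\aff R_t$ and $\Delta_{r,t}(\aff R_t)\subseteq\aff R_r$.
By induction on the word length, $\aff R_t$ contains all profiles $\vec v_t(w)$, so it equals~$\cF_t$.

\emph{Computing $\Co(d)$.}
We search a graph that simulates two paths reading the same word, moving first one and then the other.
For every edge $e\to e'$ in~$D$, with $e\in D_r$ and $e'\in D_t$, include the edges
\[
(e,f)\to[e',f]\quad\text{for all }f\in D_r\,,\qquad
[f,e]\to(f,e')\quad\text{for all }f\in D_t\,.
\]
Square brackets mark intermediate vertices.
Two steps lead from $(e,f)$ to $(e',f')$ exactly when $e\to e'$ and $f\to f'$ are edges in~$D$ that read the same letter.
Thus $e\in\Co(d)$ if and only if $(d,e)$ is reachable from $(d,d)$.
There are at most $|Q|m_D$ edges in~$D$, and each contributes at most $2|Q|$ edges.
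So the search takes time $O(|Q|^2m_D)$.

\emph{Computing $c$.}
Find an affine combination~$\vec v$ of~$R_s$ that vanishes on $\Co(d)\setminus\{d\}$, and return~$\vec v_d$.
This is correct by Lemma~\ref{lem:affine}.
Gaussian elimination takes time $O(|D_s|^3)$, which is $O(|Q|^2m_D)$.
\end{proof}

\begin{example}
Generate the letters in Example~\ref{ex:one} by the chain on $\{a,b\}$ whose transition probabilities are all~$\frac12$.
The vertices $\langle q_0,b\rangle$ and $\langle q_3,b\rangle$ have no successors.
The other six form a critical SCC, with $\vec y_{D_a}=(2,1,1,2)^\top$ and $\vec y_{D_b}=(3,3)^\top$.
For $d=\langle q_0,a\rangle$ we have $\Co(d)=\{d,\langle q_2,a\rangle\}$, and $\cF_a$ is the line through $(2,1,1,2)^\top$ and $(1,2,2,1)^\top$.
Its point with third entry~$0$ is $(3,0,0,3)^\top$.
So $c=3$ and $\vec z_d=\frac23$.
\end{example}

It remains to add up the costs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
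Construct $B$ and its SCCs~\cite{Tarjan72}, and treat each SCC~$D$ after all other SCCs reachable from it:
\begin{enumerate}
\item Compute $\vec h$. If $\vec h\ne\vec0$, set $\vec z_D:=(I-N)^{-1}\vec h$.
\item Otherwise pick $d\in D$ and solve $N\vec y=\vec y$, $\vec y_d=1$.
If this returns a strictly positive~$\vec y$ and $D$ has an accepting vertex, compute~$c$ and set $\vec z_D:=\vec y/c$.
If not, set $\vec z_D:=\vec0$.
\end{enumerate}
Finally, evaluate~\eqref{eq:answer}.

By Lemma~\ref{lem:max}(b), if $N$ has a strictly positive fixed vector, then the system in step~2 has exactly one solution, which is strictly positive.
So step~2 recognises the critical SCCs, and correctness follows from Lemma~\ref{lem:cases} and Proposition~\ref{prop:formula}.

Constructing $B$, its SCCs and all vectors~$\vec h$ takes time $O(|Q|^2|S|^2)$.
The linear systems in steps 1 and~2 take time $O(\sum_D|D|^\kappa)$, which is $O(|Q|^\kappa|S|^\kappa)$.
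The SCCs are disjoint, so $\sum_D|D_t|\le|Q|$ for each~$t$, and hence $\sum_Dm_D\le|Q||E|$.
By Proposition~\ref{prop:compute}, all the numbers~$c$ together take time $O(|Q|^3|E|)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof rests on two short extremal arguments.
Proposition~\ref{prop:formula} identifies the missing factor with a maximal weight.
Lemma~\ref{lem:affine} then uses one optimal word~$w$ twice: its profile provides a point of~$\cF_s$ with the required zeros, and the set $d\then w$ provides an equation that fixes the $d$-entry of every such point.

For a fixed Markov chain the running time is $O(|Q|^3)$, compared with $O(|Q|^3+|\delta|^2)$ in~\cite{KW19}, where it is asked whether the second term is necessary.
It is not.
This saving is due to the interleaved search in the style of~\cite{CR26}, which could equally be used in the algorithm of~\cite{KW19}.
As in that paper, the bounds count arithmetic operations rather than bit operations.

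The proof of Lemma~\ref{lem:affine} also shows that $c=\max\{\vec v_d\mid\vec v\in\cF_s,\ \vec v\ge\vec0\}$, a linear program in which $\Co(d)$ does not appear.
Is there an equally fast algorithm that dispenses with pairs of runs altogether?

\end{document}
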